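\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[algo2e,ruled,linesnumbered]{algorithm2e}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\m}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Rational Matrix Inequalities for Hyperbolicity Cones:\\ Existence in the Plane and Failure in Higher Dimensions}
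\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kummer, Naldi and Plaumann (2019) proved that the hyperbolicity cone of a smooth plane curve with rational coefficients is described by a linear matrix inequality with rational entries. We settle the corresponding question for arbitrary plane curves, and show that the answer changes in higher dimensions. For every hyperbolic ternary form $h$ of degree $d$ over the rationals, singular or not, the power $h^4$ has a rational definite symmetric determinantal representation. The cone therefore has a rational description of size $4d$, where the earlier bound was quadratic in $d$. We also give a deterministic polynomial-time algorithm that computes a rational representation of a higher power of $h$. Finally, we construct a spectrahedral cone of dimension $13$ whose defining determinant has rational coefficients, but which has no rational linear matrix inequality description of any size.
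\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Helton and Vinnikov \cite{HV,LPR}, every hyperbolic ternary form of degree $d$ is, up to a constant factor, the determinant of a definite pencil of real symmetric $d\times d$ matrices. Such a pencil certifies hyperbolicity, and it describes the hyperbolicity cone by a linear matrix inequality (LMI). Its entries are usually irrational even if the form has rational coefficients, and their algebraic degree is a serious obstacle to exact computation \cite{PSV}. This leads to two questions. If a spectrahedral cone is the hyperbolicity cone of a rational polynomial, can it be described by an LMI with \emph{rational} entries, possibly of larger size? If it can, how large must the matrices be, and how quickly can they be found?

The closest earlier result is due to Kummer, Naldi and Plaumann \cite{KNP}, who answered the first question affirmatively for plane curves under a smoothness hypothesis. Their matrices have size quadratic in $d$, and their determinant contains an additional factor. To our knowledge, the question has remained open for singular curves and in higher dimensions. Its analogue for sums of squares, posed by Sturmfels, was answered negatively by Scheiderer \cite{Scheiderer}.

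A related line of work constructs symmetric matrices with prescribed eigenvalues from trace forms. Bender \cite{Bender} did so over fields, and Bass, Estes and Guralnick \cite{BEG} used lattices to do so over Dedekind domains, allowing further eigenvalues. Hanselka \cite{Hanselka} proved the Helton--Vinnikov theorem by finding a self-dual lattice over $\R[x]$, and Hanselka and Kummer \cite{HK} turned this approach into a general criterion involving positivity and a count of global sections. These last two proofs extract a square root in a class group, which need not exist over $\Q$.

In the first part of the paper (Sections~\ref{sec:plane} and~\ref{sec:computing}), we adapt the lattice method to the rational numbers. We show that the only ingredient beyond linear algebra is a rational certificate, in matrix form, that certain factors of a discriminant have no real roots. Certificates of order two always exist, and they give a rational representation of $h^4$ for every hyperbolic plane curve (Theorem~\ref{thm:four}). Certificates of polynomially bounded order can be computed from rational sum-of-squares decompositions, which leads to a polynomial-time algorithm (Theorem~\ref{thm:algorithm}).

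In the second part (Section~\ref{sec:counter}), we show that the first question has a negative answer in general (Theorem~\ref{thm:counter}). The block shape of our cone, and the rescaling and tangent arguments applied to it, are adapted from the counterexample to the generalized Lax conjecture in \cite{OpenAI}. That cone has no LMI description even over $\R$. We carry out these arguments over $\Q$ and combine them with Scheiderer's quartic, so that a real description exists and the obstruction is purely arithmetic. No statement of \cite{OpenAI} is assumed.

\subsection{Preliminaries}

\subsubsection{Hyperbolic polynomials and spectrahedral cones}
A form $h\in\R[x_1,\dots,x_n]$ is \emph{hyperbolic} with respect to $\m e\in\R^n$ if $h(\m e)\neq0$ and $\lambda\mapsto h(\m x-\lambda\m e)$ has only real roots for every $\m x\in\R^n$. Its \emph{hyperbolicity cone} consists of those $\m x$ for which all these roots are nonnegative. Any interior point of the cone can serve as $\m e$, so we always take $\m e\in\Q^n$.

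A \emph{pencil} is a linear map $\m L(\m x)=\sum_i x_i\m L_i$ with real symmetric matrices $\m L_i$. It is \emph{rational} if all $\m L_i$ are rational, and it \emph{describes} the spectrahedral cone $\{\m x\,|\,\m L(\m x)\succcurlyeq0\}$. We call $\m L$ a \emph{definite representation} of $h^r$ if $\m L(\m e)\succ0$ and $\det\m L=c\,h^r$ for a constant $c\ne0$. In this case $\m L$ describes the hyperbolicity cone of $h$. Three elementary facts about pencils are collected in Lemma~\ref{lem:pencils} in the Appendix.

\subsubsection{The trace form of a plane curve}\label{sec:trace}
We call a hyperbolic form $h\in\Q[t,x,y]$ of degree $d$ \emph{normalized} if $\m e=(1,0,0)$, $h$ is monic in $t$, and $h(t,1,0)$ has $d$ distinct roots. Every hyperbolic ternary form that is irreducible over $\Q$ can be normalized by scaling and a rational change of variables. Indeed, once the first two conditions hold, the discriminant with respect to $t$ is a nonzero binary form of degree $d(d-1)$. It is nonzero at $(1,c)$ for some integer $0\le c\le d(d-1)$, and we replace $y$ by $y+cx$.

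For normalized $h$, let $f(t,x)=h(t,x,1)$ and $f'=\partial f/\partial t$, and define
\[ R=\Q[t,x]/(f),\qquad F=\Q(x)[t]/(f). \]
Let $\Tr:F\to\Q(x)$ be the trace. For real $x$, let $\theta_1(x)\le\dots\le\theta_d(x)$ be the roots of $f(\cdot,x)$. For each $a\in F$ and all but finitely many real $x$, we have
\begin{equation}\label{eq:trace}
\Tr(a)(x)=\sum_{k=1}^d a(\theta_k(x),x).
\end{equation}
The \emph{Hermite matrix} $\m H=(\Tr t^{i+j})_{0\le i,j<d}$ is the Gram matrix of the form $\Tr(ab)$ on the free $\Q[x]$-module $R$. By \eqref{eq:trace}, $\m H(x)\succcurlyeq0$ for every real $x$. Its determinant is the discriminant $\Delta\in\Q[x]$ of $f$, which has degree exactly $d(d-1)$ because $h$ is normalized.

By Lagrange interpolation, $\Tr(q/f')$ is the coefficient of $t^{d-1}$ in the remainder of $q$ modulo $f$. Hence the dual lattice of $R$ is
\[ R^\vee=\{a\in F\,|\,\Tr(aR)\subseteq\Q[x]\}=(f')^{-1}R. \]
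The \emph{discriminant module}
\begin{equation}\label{eq:D}
\cD=R^\vee/R\;\cong\;\Q[t,x]/(f,f')
\end{equation}
has dimension $\deg\Delta=d(d-1)$. (All dimensions in Sections~\ref{sec:plane} and~\ref{sec:computing} are over $\Q$ unless stated otherwise.) The trace form induces a symmetric $\Q[x]$-bilinear map $\beta:\cD\times\cD\to\Q(x)/\Q[x]$. For a monic irreducible factor $p$ of $\Delta$, let $\cD_p$ be the set of elements annihilated by a power of $p$. Then $\cD=\bigoplus_p\cD_p$, and distinct summands are orthogonal with respect to $\beta$.

\subsubsection{Bit sizes}
Polynomials are stored densely, and rational numbers as pairs of binary integers. Running times count bit operations. Linear algebra over $\Q$, the extended Euclidean algorithm in $\Q[x]$, real root counting, and the factorization of univariate and bivariate polynomials over $\Q$ \cite{LLL,Kaltofen} all take deterministic polynomial time.

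\section{Rational representations of plane curves}\label{sec:plane}
We look for a lattice in $F^r$ that is stable under multiplication by $t$ and has a basis with a constant Gram matrix. In Section~\ref{sec:local}, we enlarge $R^r$ at each factor of $\Delta$ while keeping a weighted trace form polynomial. In Section~\ref{sec:global}, we find the required basis among the elements that stay bounded at infinity. Section~\ref{sec:four} shows that $r=4$ suffices. Until then, $h$ is normalized.

\subsection{Submodules of the discriminant module}\label{sec:local}
For each monic irreducible factor $p$ of $\Delta$, regarded as an operator on $\cD$, set
\begin{equation}\label{eq:I}
\cI_p=\sum_{k\ge0}p^k\ker(p^{2k}),\qquad \cI'_p=\sum_{k\ge0}p^k\ker(p^{2k+1}).
\end{equation}
These are $\Q[t,x]$-submodules of $\cD_p$, since $t$ and $x$ commute with $p$. They allow us to treat the singularities of the curve without resolving them.

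\begin{lemma}\label{lem:local}
The following hold for every monic irreducible factor $p$ of $\Delta$:
\begin{enumerate}
\item $p\,\cI'_p\subseteq\cI_p\subseteq\cI'_p$ and $\beta(\cI_p,\cI'_p)=0$.
\item $\dim\cI_p+\dim\cI'_p=\dim\cD_p$.
\item If $p$ has a real root, then $\cI_p=\cI'_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The localization $O=\Q[x]_{(p)}$ is a discrete valuation ring in which $2$ is a unit. Therefore $O\otimes R$ has a basis $b_1,\dots,b_d$ that is orthogonal for the trace form. Write $\Tr(b_i^2)=u_ip^{e_i}$ with units $u_i\in O$. Then
\[ \cD_p=\bigoplus_{i=1}^d p^{-e_i}Ob_i/Ob_i. \]
In a cyclic module $C\cong O/(p^e)$ we have
\[ p^k\ker(p^{2k})=p^{\max(e-k,\,k)}C,\qquad p^k\ker(p^{2k+1})=p^{\max(e-k-1,\,k)}C. \]
The sums over $k$ are $p^{\lceil e/2\rceil}C$ and $p^{\lfloor e/2\rfloor}C$, respectively. Thus $\cI_p$ is generated by the elements $p^{-\lfloor e_i/2\rfloor}b_i$, and $\cI'_p$ by the elements $p^{-\lceil e_i/2\rceil}b_i$. This gives Statement 2 and the inclusions in Statement 1. It also shows that the values of $\beta$ on $\cI_p\times\cI'_p$ have no pole at $p$. These values are annihilated by a power of $p$, so they vanish in $\Q(x)/\Q[x]$.

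If $p$ has a real root $\xi$, then $p$ changes sign at $\xi$, while $u_i(\xi)\ne0$. By \eqref{eq:trace}, $u_ip^{e_i}\ge0$ near $\xi$. Hence every $e_i$ is even, which proves Statement 3.
\end{proof}

For the remaining factors of $\Delta$ we need some additional data.

\begin{definition}\label{def:cert}
Let $p_1,\dots,p_m\in\Q[x]$ be monic irreducible polynomials. A \emph{splitting certificate of order $s$} for them consists of positive definite diagonal matrices $\m D_1,\m D_2\in\Q^{s\times s}$ and, for each $p\in\{p_1,\dots,p_m\}$, a matrix $\m J_p\in\Q[x]^{s\times s}$ such that
\begin{equation}\label{eq:cert}
\m D_1+\m J_p^\T\m D_2\m J_p\equiv\m 0\pmod p.
\end{equation}
\end{definition}

The left-hand side of \eqref{eq:cert} is positive definite at every real $x$, so the congruence proves that $p$ has no real root.

Suppose that we have a splitting certificate of order $s$ for those irreducible factors of $\Delta$ that have no real root. Set $\m J_p=\m 0$ for the other factors. Let $r=2s$ and $\m D_1\oplus\m D_2=\diag(c_1,\dots,c_r)$, and equip $F^r$ with the symmetric form
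\[ \langle\m a,\m b\rangle=\sum_{j=1}^r c_j\Tr(a_jb_j). \]
Define
\begin{equation}\label{eq:N}
\cN_p=\big\{(\m a,\m a')\in(\cI'_p)^s\times(\cI'_p)^s\;\big|\;\m a'-\m J_p\m a\in(\cI_p)^s\big\},
\end{equation}
and let $\cM\subseteq(R^\vee)^r$ be the preimage of $\bigoplus_p\cN_p\subseteq\cD^r$.

\begin{lemma}\label{lem:M}
The set $\cM$ is a $\Q[t,x]$-submodule of $(R^\vee)^r$ of codimension $sd(d-1)$, and $\langle\cM,\cM\rangle\subseteq\Q[x]$.
\end{lemma}
\begin{proof}
Each $\cN_p$ is a submodule of dimension $s\dim\cI'_p+s\dim\cI_p=s\dim\cD_p$. Since $\dim\cD^r=2sd(d-1)$, the codimension is as claimed.

Extend $\beta$ to $\cD^s$ by summing over the coordinates. Let $(\m a,\m a')$ and $(\m b,\m b')$ belong to $\cN_p$. Using $\beta(\cI_p,\cI'_p)=0$, we find that their product modulo $\Q[x]$ is
\[ \beta(\m a,\m D_1\m b)+\beta(\m a',\m D_2\m b')=\beta\big(\m a,(\m D_1+\m J_p^\T\m D_2\m J_p)\m b\big). \]
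The second argument on the right lies in $(\cI_p)^s$. If $p$ has no real root, this follows from \eqref{eq:cert} and $p\,\cI'_p\subseteq\cI_p$. Otherwise it follows from $\cI'_p=\cI_p$. Hence the product is zero. Elements belonging to different factors $p$ are orthogonal as well.
\end{proof}

\subsection{Bounded elements and the pencil}\label{sec:global}
Let $\cP=\{q/f'\,|\,q\in\Q[t,x],\ \deg q\le d-1\}\subseteq R^\vee$, where $\deg$ is the total degree, and let $\cW=\cM\cap\cP^r$. The next argument is a concrete instance of the criterion of \cite{HK}. It also parallels the construction of Hermitian representations from forms of degree $d-1$ in \cite{PV}.

\begin{lemma}\label{lem:pencil}
We have $\dim\cW\ge rd$. For any linearly independent $\m w_1,\dots,\m w_{rd}\in\cW$, there are rational symmetric matrices $\m G,\m A,\m B$ with
\begin{equation}\label{eq:GAB}
\big(\langle\m w_i,\m w_j\rangle\big)_{ij}=\m G,\qquad \big(\langle\m w_i,t\m w_j\rangle\big)_{ij}=x\m A+\m B.
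\end{equation}
The pencil $t\m G-x\m A-y\m B$ is a definite representation of $h^r$.
\end{lemma}
\begin{proof}
Since $\dim\cP=d(d+1)/2$, Lemma~\ref{lem:M} gives
\[ \dim\cW\ge sd(d+1)-sd(d-1)=rd. \]
As $x\to+\infty$, the ratios $\theta_k(x)/x$ converge to the $d$ distinct roots of $h(t,1,0)$. Hence $f'(\theta_k,x)=\prod_{l\ne k}(\theta_k-\theta_l)$ has exact order $x^{d-1}$, and every element of $\cP$ stays bounded at the points $(\theta_k(x),x)$. By \eqref{eq:trace}, for $\m w,\m w'\in\cW$ we get
\[ \langle\m w,\m w'\rangle=\Oh(1),\qquad \langle\m w,t\m w'\rangle=\Oh(x). \]
Both expressions are symmetric in $\m w,\m w'$, and both lie in $\Q[x]$ by Lemma~\ref{lem:M}. This proves \eqref{eq:GAB}.

By \eqref{eq:trace}, the constant $\langle\m w,\m w\rangle$ is nonnegative. If it is zero and $\m w=(q_j/f')_j$, then for every large real $x$, each $q_j(\cdot,x)$ has $d$ distinct roots. As $\deg q_j<d$, this forces $\m w=\m 0$. So the rational matrix $\m G$ is positive on all nonzero rational vectors, and diagonalizing it over $\Q$ shows that $\m G\succ0$.

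In particular $\m G$ is nonsingular, so the $\m w_i$ form a basis of $F^r$ over $\Q(x)$. In this basis, multiplication by $t$ has the matrix $\m G^{-1}(x\m A+\m B)$, and its characteristic polynomial is $f^r$. Therefore $\det(t\m G-x\m A-\m B)=\det(\m G)f^r$. Homogenizing in degree $rd$ completes the proof.
\end{proof}

\subsection{Representations of the fourth power}\label{sec:four}
It remains to find a splitting certificate. The criterion of even local degrees used below also underlies Pourchet's work on sums of squares in $\Q[x]$ \cite{Pourchet}. Here we are free to choose the weights.

\begin{lemma}\label{lem:two}
Every finite set of monic irreducible polynomials in $\Q[x]$ without real roots has a splitting certificate of order two, with $\m D_2=\diag(1,a)$ and $\m D_1=b\,\m D_2$ for some rational $a,b>0$.
\end{lemma}
\begin{proof}
Complex conjugation permutes the roots of each polynomial $p$ in the set in cycles of length two. Apply Chebotarev's density theorem to the splitting field of their product. It gives an unramified prime $\ell$ whose Frobenius class is that of complex conjugation. In each field $E_p=\Q[x]/(p)$, all places above $\ell$ and above $\infty$ then have local degree two.

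Let $(-a,-b)_\Q$ be the quaternion algebra ramified exactly at $\ell$ and $\infty$; here $a,b>0$. A number field splits a rational quaternion algebra if and only if all its local degrees above the ramified places are even \cite[Thm.~32.15]{Reiner}. Thus each $E_p$ splits the algebra. Equivalently \cite[Ch.~III]{Lam}, there are $u,v\in\Q[x]$, depending on $p$, with $u^2+av^2\equiv-b\pmod p$. The matrix
\[ \m J_p=\begin{pmatrix}u&-av\\ v&u\end{pmatrix} \]
satisfies $\m J_p^\T\m D_2\m J_p=(u^2+av^2)\m D_2\equiv-\m D_1\pmod p$.
\end{proof}

We now drop the normalization and state the main result of this section.

\begin{theorem}\label{thm:four}
Let $h\in\Q[t,x,y]$ be a form of degree $d$, hyperbolic with respect to $\m e\in\Q^3$. Then $h^4$ has a rational definite representation. In particular, the hyperbolicity cone of $h$ is described by a rational pencil of size $4d$.
\end{theorem}
\begin{proof}
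Each irreducible factor of $h$ over $\Q$ is hyperbolic with respect to $\m e$. Normalize it, apply Lemmas~\ref{lem:two} and~\ref{lem:pencil} with $r=4$, and undo the change of variables. Take the direct sum of the resulting pencils, repeating each according to the multiplicity of its factor.
\end{proof}

\begin{corollary}
Under the same assumptions, $h^8$ has a rational definite representation $\m L$ with $\m L(\m e)=\m I$.
\end{corollary}
\begin{proof}
As above, we may assume that $h$ is normalized. The matrix $\m G$ is congruent over $\Q(x)$ to $\diag(1,a,b,ab)\otimes\m H(x)$. Specialize $x$ to a rational number at which the congruence is defined and invertible, and diagonalize the value of $\m H$. This shows that $\m G\oplus\m G$ is congruent over $\Q$ to a direct sum of positive multiples of
\[ \diag(1,1)\otimes\diag(1,a)\otimes\diag(1,b). \]
Over every $\ell$-adic field, this Pfister form and the form $\m I_8$ are isotropic, and hence are sums of hyperbolic planes. By the Hasse--Minkowski theorem, every summand is therefore congruent to $\m I_8$ over $\Q$ \cite[Chs.~VI and X]{Lam}. Apply the resulting congruence to two copies of the pencil.
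\end{proof}

\section{Computing rational representations in polynomial time}\label{sec:computing}
Lemma~\ref{lem:two} requires the solution of norm equations in number fields of large degree, and we do not claim that this can be done efficiently. With a larger exponent, the norm equations can be avoided.

\subsection{Splitting certificates from sums of squares}
We use the following result of Magron, Safey El Din and Schweighofer \cite{MSS}: a nonnegative polynomial $p\in\Q[x]$ can be written as $\sum_i c_iq_i^2$, with $0<c_i\in\Q$ and $q_i\in\Q[x]$, in deterministic polynomial time. Pfister's doubling construction \cite{Pfister} converts this decomposition into a matrix identity. Its depth is logarithmic, which keeps the bit sizes polynomial.

\begin{lemma}\label{lem:pfister}
Let $p\in\Q[x]$ be monic and irreducible, of degree $n$, with coefficients of bit size at most $\tau$ and with no real root. In polynomial time, one can compute a power of two $s=\Oh(n\log(n+\tau))$ and a matrix $\m J\in\Q[x]^{s\times s}$ with $\m I+\m J^\T\m J\equiv\m 0\pmod p$.
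\end{lemma}
\begin{proof}
Compute a decomposition $p=\sum_i c_iq_i^2$. Necessarily $\deg q_i\le n/2$, so after diagonalizing its Gram matrix we may assume that there are at most $n/2+1$ terms. Clear denominators. Write each integer weight as a sum of squares by repeatedly subtracting the largest possible square. This replaces $c$ by at most $2\sqrt c$, so $\Oh(\log(n+\tau))$ steps suffice. Padding with zeros, we obtain
\[ Np=g_0^2+g_1^2+\dots+g_s^2 \]
with $N$ a positive integer, $g_i\in\Z[x]$, $g_0\ne0$, and $s$ as in the statement. Since $\deg g_0\le n/2$, we have $p\nmid g_0$.

For each dyadic block of $\{1,\dots,s\}$, let $\sigma$ be the sum of the $g_i^2$ over the block. We construct a square matrix $\m M$ over $\Z[x]$, whose size is the length of the block, and $\delta\in\Z[x]$ such that
\begin{equation}\label{eq:pf}
p\nmid\delta\qquad\text{and}\qquad \m M^\T\m M\equiv\sigma\delta^2\m I\pmod p.
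\end{equation}
For the block $\{i\}$, take $\m M=(g_i)$ and $\delta=1$. Now let $(\sigma_j,\m M_j,\delta_j)$, $j=1,2$, belong to the two halves of a block. If $p\mid\sigma_1$, take $\m M=\m M_2\oplus\m M_2$ and $\delta=\delta_2$. The case $p\mid\sigma_2$ is symmetric. Otherwise take $\delta=\sigma_2\delta_1\delta_2^2$ and
\[ \m M=\begin{pmatrix}\sigma_2\delta_2^2\m M_1&-\sigma_2\delta_1\delta_2\m M_2^\T\\ \sigma_2\delta_1\delta_2\m M_2&\m M_2\m M_1^\T\m M_2^\T\end{pmatrix}. \]
In this case $\m M_j$ is invertible over the field $\Q[x]/(p)$, so we also have $\m M_j\m M_j^\T\equiv\sigma_j\delta_j^2\m I$. Block multiplication now gives \eqref{eq:pf}.

Measure a nonzero $q\in\Z[x]$ by $\deg q+\log_2\|q\|_1$. Suppose that $\mu$ bounds the measures of all the sums $\sigma$ and of all polynomials constructed at one level. Each polynomial at the next level is a sum of at most $s^2$ products of at most four of these. Its measure is therefore at most $4\mu+2\log_2s$, if we bound the degree and the norm separately and add the bounds. After $\log_2s$ levels, the bound has grown from $\mu_0$ to at most $s^2(\mu_0+\log_2s)$.

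For the full block, $\sigma\equiv-g_0^2\pmod p$. Thus $\m J=(\delta g_0)^{-1}\m M \bmod p$ has the required property, and computing it takes a single inversion modulo $p$.
\end{proof}

\subsection{The algorithm}
Algorithm~\ref{alg:main} combines Lemma~\ref{lem:pfister} with the construction of Section~\ref{sec:plane}.

\begin{algorithm2e}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{A normalized hyperbolic form $h\in\Q[t,x,y]$ of degree $d$.}
\Output{A power of two $r$ and a rational definite representation of $h^r$.}
Compute and factor $\Delta$, and determine which factors have real roots.\;
Apply Lemma~\ref{lem:pfister} to each factor $p$ without real roots. Repeat diagonal blocks to give all the matrices $\m J_p$ the same size $s$, taking $s=1$ if there are none.\;
Set $\m J_p:=\m 0$ for the other factors, $\m D_1:=\m D_2:=\m I_s$, and $r:=2s$.\;
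Compute $\cD$ and the subspaces \eqref{eq:I} and \eqref{eq:N}.\label{line:D}\;
Compute $rd$ linearly independent elements of $\cW$.\label{line:W}\;
Compute $\m G,\m A,\m B$ from \eqref{eq:GAB}.\label{line:G}\;
\Return{$r$ and $t\m G-x\m A-y\m B$.}
\caption{Compute a rational definite representation}\label{alg:main}
\end{algorithm2e}

\begin{theorem}\label{thm:algorithm}
Let $h\in\Q[t,x,y]$ be a form of degree $d$, hyperbolic with respect to $\m e\in\Q^3$. Suppose that the coefficients of $h$ and the entries of $\m e$ have bit size at most $\tau$. Then a rational definite representation of $h^r$, for some $r=\Oh(d^2\log(d+\tau))$, can be computed deterministically in $(d\tau)^{\Oh(1)}$ bit operations. In particular, its entries have polynomial bit size.
\end{theorem}
\begin{proof}
Factor $h$ over $\Q$, normalize each factor, and run Algorithm~\ref{alg:main} on it. Correctness follows from Lemmas~\ref{lem:pencil} and~\ref{lem:pfister}. The exponents obtained are powers of two, so we can make them equal by repeating blocks and then assemble the pencils as in Theorem~\ref{thm:four}. The factors of $\Delta$ have degree below $d^2$ and polynomial bit size. This gives the bound on $r$, and shows that the first three lines take polynomial time.

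For Line~\ref{line:D}, note that $\Delta\in(f,f')$. By \eqref{eq:D}, $\cD$ is thus the cokernel of multiplication by $f'$ on $\Q[t,x]/(f,\Delta)$. The latter space has the basis $t^ix^j$ with $i<d$ and $j<d(d-1)$, and multiplication in it is computed by polynomial division. In \eqref{eq:I}, only the terms with $k\le d^2$ are needed. Each is obtained independently from the matrices of $p^k$, $p^{2k}$ and $p^{2k+1}$. In Line~\ref{line:W}, $\cW$ is the kernel of the map $\cP^r\to\cD^r/\bigoplus_p\cN_p$. Altogether, these two lines consist of a bounded number of rounds of linear algebra on data of polynomial size.

For Line~\ref{line:G}, it suffices to evaluate \eqref{eq:GAB} at two integers $\xi\in[0,d^2+1]$ with $\Delta(\xi)\ne0$. Each entry is then a weighted sum of traces in the algebra $\Q[t]/(f(t,\xi))$, in which $f'$ is invertible.
\end{proof}

\begin{example}\label{ex:conic}
Let $h=t^2-3x^2-3y^2$. The only irreducible factor of $\Delta$ is $p=x^2+1$, and $\m J_p=(x)$ gives a certificate of order one with $\m D_1=\m D_2=(1)$. Here $f'=2t$, $\cI_p=0$ and $\cI'_p=\cD\cong\Q[x]/(p)$. The space $\cW$ consists of the pairs $(q_1,q_2)/(2t)$ with $\deg q_j\le1$ and $q_2\equiv xq_1$ modulo $(t,p)$. The numerators $(t,0)$, $(0,t)$, $(1,x)$ and $(x,-1)$ give a basis. After multiplying the resulting pencil by $6$, we obtain
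\[ \det\begin{pmatrix}3t&0&-3y&-3x\\ 0&3t&-3x&3y\\ -3y&-3x&t&0\\ -3x&3y&0&t\end{pmatrix}=9h^2. \]
No odd power of $h$ has a rational definite representation. Indeed, if $t\m G-x\m A-y\m B$ represents $h^r$, then $\m G^{-1}(x\m A+y\m B)$ is diagonalizable for real $x,y$, so its square is $3(x^2+y^2)\m I$. This makes $\Q^{2r}$ a module over the quaternion algebra $(3,3)_\Q$. The conic $h=0$ has no rational point, so this is a division algebra, and $4$ divides $2r$.
\end{example}

\section{A spectrahedral cone with no rational description}\label{sec:counter}
In this section we construct a real pencil whose determinant is rational and whose cone has no rational description. We first encode a quartic in the boundary of the cone. We then show that a rational pencil for the cone would give rational quadratic equations for the real zeros of this quartic.

\subsection{Construction of the cone}
The quartic in the next lemma and the first statement about it are due to Scheiderer \cite{Scheiderer}. We include the short proof.

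\begin{lemma}\label{lem:quartic}
Let $\alpha_1,\dots,\alpha_4$ be the roots of $\alpha^4-\alpha+1$. For $\m z\in\R^3$, let $l_i(\m z)=z_1+\alpha_iz_2+\alpha_i^2z_3$, and let $\varphi=l_1l_2l_3l_4\in\Q[\m z]$. Then the following hold:
\begin{enumerate}
\item No nonzero rational quadratic form vanishes at all real zeros of $\varphi$.
\item There are real bilinear forms $\gamma_1,\dots,\gamma_5$ on $\R^3\times\R^3$ such that $b=\sum_j\gamma_j^2$ has rational coefficients and $b(\m z,\m z)=\varphi(\m z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $\alpha^4-\alpha+1$ has no real root, so we may assume that $\alpha_2=\bar\alpha_1$ and $\alpha_4=\bar\alpha_3$. It is irreducible modulo $2$ and has an irreducible cubic factor modulo $3$. Hence its Galois group is $S_4$.
\begin{enumerate}
\item The projective point $l_1=l_2=0$ is a real zero of $\varphi$. A rational quadratic form that vanishes there vanishes at all six conjugate points $l_i=l_j=0$. Any three of the $l_i$ are linearly independent, so each line $l_i=0$ contains three distinct such points. The form is therefore divisible by all four $l_i$, and must be zero.

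\item Taking the real and imaginary parts of $l_1l_3$, we can write $\varphi=\sum_{j=1}^2(\m z^\T\m S_j\m z)^2$ with real symmetric matrices $\m S_j$. For every symmetric $3\times3$ matrix $\m S$,
\[ (\m z^\T\m S\m z)(\m y^\T\m S\m y)-(\m z^\T\m S\m y)^2=(\m z\times\m y)^\T\adj(\m S)(\m z\times\m y). \]
For an integer $\mu$, define the rational form
\[ b(\m z,\m y)=\tfrac1{12}\,\m y^\T\nabla^2\varphi(\m z)\m y+\mu\|\m z\times\m y\|^2. \]
Differentiating the sum of squares and using the identity above gives
\[ b=\sum_{j=1}^2(\m z^\T\m S_j\m y)^2+(\m z\times\m y)^\T\Big(\mu\m I+\tfrac13\adj\m S_1+\tfrac13\adj\m S_2\Big)(\m z\times\m y). \]
Hence $b(\m z,\m z)=\varphi(\m z)$. For large $\mu$, the last term is a sum of three squares of real bilinear forms.\qedhere
\end{enumerate}
\end{proof}

Write vectors of $\R^4$ as $\m u=(u_0,\m u')$ with $\m u'\in\R^3$. Define $4\times4$ matrices $\m B_j(\m y)$, linear in $\m y\in\R^3$, by
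\[ \m u^\T\m B_j(\m y)\m v=\gamma_j(u_0\m v'-v_0\m u',\m y), \]
and stack them into a $20\times4$ matrix $\m B(\m y)$. The polynomial
\begin{equation}\label{eq:psi}
\psi(\m u,\m v,\m y)=\sum_{j=1}^5\big(\m u^\T\m B_j(\m y)\m v\big)^2=b(u_0\m v'-v_0\m u',\m y)
\end{equation}
has rational coefficients. Let $\cX$ be the five-dimensional space of matrices $\diag(\xi_1,\dots,\xi_4)+\xi_0\m 1\m 1^\T$, with coordinates $\xi_0,\dots,\xi_4$. On $\cX\times\cX\times\R^3\cong\R^{13}$, consider the pencil
\begin{equation}\label{eq:A}
\m A(\m X,\m Z,\m y)=\begin{pmatrix}\m I_5\otimes\m X&\m B(\m y)\\ \m B(\m y)^\T&\m Z\end{pmatrix}.
\end{equation}
It equals the identity at $\m e=(\m I,\m I,\m 0)$. Let $K$ be the cone that it describes.

\begin{lemma}\label{lem:det}
The determinant of the pencil \eqref{eq:A} has rational coefficients.
\end{lemma}
\begin{proof}
For symmetric $\m S$, let $\Phi_{\m y}(\m S)=\sum_j\m B_j(\m y)^\T\m S\m B_j(\m y)$. Then $\m v^\T\Phi_{\m y}(\m u\m u^\T)\m v=\psi(\m u,\m v,\m y)$. By polarization, $\Phi_{\m y}(\m S)$ is rational whenever $\m y$ and $\m S$ are. Hence
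\[ \det\m A=(\det\m X)^5\det\big(\m Z-\Phi_{\m y}(\m X^{-1})\big) \]
takes rational values at all rational points with $\det\m X\ne0$. These points are Zariski dense, and the claim follows by interpolation.
\end{proof}

\subsection{Reduction to block form}
The next lemma shows that a rational pencil for $K$ may be assumed to have the same shape as \eqref{eq:A}. Empty blocks are allowed.

\begin{lemma}\label{lem:block}
If $K$ is described by a rational pencil, then it is described by a rational pencil of the form
\begin{equation}\label{eq:L0}
\m L_0(\m X,\m Z,\m y)=\begin{pmatrix}\m D(\m X)&\m C(\m y)\\ \m C(\m y)^\T&\m E(\m Z)\end{pmatrix},\qquad \m D(\m I)\succ0,\quad\m E(\m I)\succ0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\m L$ be a rational pencil describing $K$. By Lemma~\ref{lem:pencils}, we may restrict it to a rational complement of $\ker\m L(\m e)$ and assume that $\m L(\m e)\succ0$.

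We have $\m L(\m X,\m 0,\m 0)\succcurlyeq0$ for every positive semidefinite $\m X\in\cX$. By the same lemma, the rational subspace $\ker\m L(\m I,\m 0,\m 0)$ lies in the kernel of every $\m L(\m X,\m 0,\m 0)$. Choose a rational basis whose last vectors span this subspace. Then
\[ \m L=\begin{pmatrix}\m D(\m X)+\m E_{11}(\m Z)+\m C_{11}(\m y)&\m E_{12}(\m Z)+\m C(\m y)\\ \m E_{12}(\m Z)^\T+\m C(\m y)^\T&\m E(\m Z)+\m C_{22}(\m y)\end{pmatrix}, \]
where all maps are linear and rational, $\m D(\m I)\succ0$ and $\m E(\m I)\succ0$.

By \eqref{eq:A}, the map $(\m X,\m Z,\m y)\mapsto(\m X,\varepsilon^2\m Z,\varepsilon\m y)$ is an automorphism of $K$ for every $\varepsilon>0$. Given $\m y$, we have $(\m I,c\m I,\pm\m y)\in K$ for large $c$. Therefore $\varepsilon^2c\,\m E(\m I)\pm\varepsilon\m C_{22}(\m y)\succcurlyeq0$ for all $\varepsilon>0$, which forces $\m C_{22}=\m 0$. Consequently, the pencils
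\[ \m L_\varepsilon=(\m I\oplus\varepsilon^{-1}\m I)\,\m L(\m X,\varepsilon^2\m Z,\varepsilon\m y)\,(\m I\oplus\varepsilon^{-1}\m I), \]
all of which describe $K$, converge to \eqref{eq:L0} as $\varepsilon\to0$. It follows that $\m L_0\succcurlyeq0$ on $K$. Conversely, at any point where $\m L_0\succ0$, we have $\m L_\varepsilon\succ0$ for small $\varepsilon$, so the point lies in $K$. Such points are dense in the cone described by $\m L_0$, and $K$ is closed.
\end{proof}

\subsection{The obstruction to rationality}
We now compare the two pencils at a family of boundary points of $K$.

\begin{theorem}\label{thm:counter}
The cone $K\subseteq\R^{13}$ is the hyperbolicity cone of a form of degree $24$ with rational coefficients, and this form has a real definite representation. No rational pencil, of any size, describes $K$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:det}. For the second, suppose otherwise, and let $\m L_0$ be as in Lemma~\ref{lem:block}.

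For $\m u\in\R^4$ with positive entries, let
\[ \m X_{\m u}=\diag(u_0^{-1},\dots,u_3^{-1})-(\m 1^\T\m u)^{-1}\m 1\m 1^\T\in\cX. \]
By the Cauchy--Schwarz inequality, $\m X_{\m u}\succcurlyeq0$, and its kernel is spanned by $\m u$. The entries of $\m E(\m X_{\m v})$ lie in the field $\Q(\m v)$. Fix a rational point $\m u$ with positive entries at which this matrix attains its generic rank. By Cramer's rule, there is a matrix $\m Q(\m v)$ over $\Q(\m v)$, regular at $\m u$, whose columns form a basis of $\ker\m E(\m X_{\m v})$ for all $\m v$ near $\m u$. Let the columns of the rational matrix $\m P$ form a basis of $\ker\m D(\m X_{\m u})$. Set
\[ \Gamma(\m v,\m y)=\m P^\T\m C(\m y)\m Q(\m v),\quad \m G_1=\m P^\T\m D(\m I)\m P,\quad \m G_2(\m v)=\m Q(\m v)^\T\m E(\m I)\m Q(\m v). \]
The matrices $\m G_1$ and $\m G_2(\m v)$ are positive definite.

Apply Statement 3 of Lemma~\ref{lem:pencils} to both $\m A$ and $\m L_0$, at the point $(\m X_{\m u},\m X_{\m v},\m 0)\in K$ and in the direction $(\m I,\m I,\m y)$. Since the two pencils describe the same cone, we get
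\[ \begin{pmatrix}\|\m u\|^2\m I_5&\m g\\ \m g^\T&\|\m v\|^2\end{pmatrix}\succ0\quad\Longleftrightarrow\quad\begin{pmatrix}\m G_1&\Gamma(\m v,\m y)\\ \Gamma(\m v,\m y)^\T&\m G_2(\m v)\end{pmatrix}\succ0, \]
where $g_j=\m u^\T\m B_j(\m y)\m v$. Taking Schur complements and using homogeneity in $\m y$, we obtain
\[ \big\|\m G_1^{-1/2}\,\Gamma(\m v,\m y)\,\m G_2(\m v)^{-1/2}\big\|^2=\frac{\psi(\m u,\m v,\m y)}{\|\m u\|^2\|\m v\|^2}. \]
Here $\|\cdot\|$ is the spectral norm, taken to be zero for an empty matrix. By continuity, there are constants $c_1,c_2>0$ such that for all $\m v$ near $\m u$ and all $\m y$,
\begin{equation}\label{eq:compare}
c_1\psi(\m u,\m v,\m y)\le\|\Gamma(\m v,\m y)\|^2\le c_2\psi(\m u,\m v,\m y).
\end{equation}

Now let $\m v=\m u+\varepsilon(0,\m z)$. By \eqref{eq:psi}, $\psi(\m u,\m v,\m y)=\varepsilon^2u_0^2\,b(\m z,\m y)$. In particular $\Gamma(\m u,\m y)=\m 0$, so the limit
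\[ \Gamma_1(\m z,\m y)=\lim_{\varepsilon\to0}\varepsilon^{-1}\Gamma\big(\m u+\varepsilon(0,\m z),\m y\big) \]
is a directional derivative of $\Gamma$ at the rational point $\m u$. Its entries are therefore bilinear forms with rational coefficients. Divide \eqref{eq:compare} by $\varepsilon^2$, let $\varepsilon\to0$, and set $\m y=\m z$. This gives
\[ c_1u_0^2\,\varphi(\m z)\le\|\Gamma_1(\m z,\m z)\|^2\le c_2u_0^2\,\varphi(\m z)\qquad\text{for all }\m z\in\R^3. \]
By the upper bound, the entries of $\Gamma_1(\m z,\m z)$ are rational quadratic forms that vanish at the real zeros of $\varphi$. By Lemma~\ref{lem:quartic}, they are all zero. This contradicts the lower bound, since $\varphi(1,0,0)=1$.
\end{proof}

\section{Discussion}
\paragraph{The smallest exponent}
By Theorem~\ref{thm:four} and Example~\ref{ex:conic}, the smallest $r$ such that $h^r$ has a rational definite representation for every rational hyperbolic ternary form $h$ is either $2$ or $4$. We do not know which. The choice $r=2$ in our construction requires a splitting certificate of order one. Such a certificate exists only if the fields $\Q[x]/(p)$ contain a common imaginary quadratic field.

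\paragraph{Matrix size and running time}
Theorem~\ref{thm:four} gives matrices of size $4d$ without a bound on the running time. Theorem~\ref{thm:algorithm} gives matrices of size $\Oh(d^3\log(d+\tau))$ in polynomial time. The difference comes entirely from the order of the splitting certificate. A polynomial-time algorithm for certificates of bounded order would therefore achieve linear size and polynomial time together.

\paragraph{The smallest dimension}
Taking products of $K$ with half-lines extends Theorem~\ref{thm:counter} to every dimension above $13$. For cones of dimension at most three, Theorem~\ref{thm:four} excludes such examples. Our results do not decide the dimensions from $4$ to $12$.

\begin{thebibliography}{99}

\bibitem{HV}
J.~W. Helton, V.~Vinnikov, Linear matrix inequality representation of sets, Communications on Pure and Applied Mathematics 60 (2007) 654--674.

\bibitem{LPR}
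A.~S. Lewis, P.~A. Parrilo, M.~V. Ramana, The Lax conjecture is true, Proceedings of the American Mathematical Society 133 (2005) 2495--2499.

\bibitem{PSV}
D.~Plaumann, B.~Sturmfels, C.~Vinzant, Computing linear matrix representations of Helton--Vinnikov curves, Operator Theory: Advances and Applications 222 (2012) 259--277.

\bibitem{KNP}
M.~Kummer, S.~Naldi, D.~Plaumann, Spectrahedral representations of plane hyperbolic curves, Pacific Journal of Mathematics 303 (2019) 243--263.

\bibitem{Scheiderer}
C.~Scheiderer, Sums of squares of polynomials with rational coefficients, Journal of the European Mathematical Society 18 (2016) 1495--1513.

\bibitem{Bender}
E.~A. Bender, Characteristic polynomials of symmetric matrices, Pacific Journal of Mathematics 25 (1968) 433--441.

\bibitem{BEG}
H.~Bass, D.~R. Estes, R.~M. Guralnick, Eigenvalues of symmetric matrices and graphs, Journal of Algebra 168 (1994) 536--567.

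\bibitem{Hanselka}
C.~Hanselka, Characteristic polynomials of symmetric matrices over the univariate polynomial ring, Journal of Algebra 487 (2017) 340--356.

\bibitem{HK}
C.~Hanselka, M.~Kummer, Positive Ulrich sheaves, arXiv:2008.00201 (2020).

\bibitem{OpenAI}
OpenAI, A nonspectrahedral hyperbolicity cone, preprint (2026). Cited from memory, for attribution only.

\bibitem{LLL}
A.~K. Lenstra, H.~W. Lenstra, L.~Lov\'asz, Factoring polynomials with rational coefficients, Mathematische Annalen 261 (1982) 515--534.

\bibitem{Kaltofen}
E.~Kaltofen, Polynomial-time reductions from multivariate to bi- and univariate integral polynomial factorization, SIAM Journal on Computing 14 (1985) 469--489.

\bibitem{PV}
D.~Plaumann, C.~Vinzant, Determinantal representations of hyperbolic plane curves: an elementary approach, Journal of Symbolic Computation 57 (2013) 48--60.

\bibitem{Pourchet}
Y.~Pourchet, Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques, Acta Arithmetica 19 (1971) 89--104.

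\bibitem{Reiner}
I.~Reiner, Maximal Orders, Academic Press, London, 1975.

\bibitem{Lam}
T.~Y. Lam, Introduction to Quadratic Forms over Fields, American Mathematical Society, Providence, RI, 2005.

\bibitem{MSS}
V.~Magron, M.~Safey El~Din, M.~Schweighofer, Algorithms for weighted sum of squares decomposition of non-negative univariate polynomials, Journal of Symbolic Computation 93 (2019) 200--220.

\bibitem{Pfister}
A.~Pfister, Zur Darstellung von $-1$ als Summe von Quadraten in einem K\"orper, Journal of the London Mathematical Society 40 (1965) 159--165.

\end{thebibliography}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix}
The following standard facts are used in Section~\ref{sec:counter}.

\begin{lemma}\label{lem:pencils}
Let the pencil $\m L$ describe the cone $K\subseteq\R^n$, and let $\m e$ be an interior point of $K$.
\begin{enumerate}
\item We have $\ker\m L(\m e)\subseteq\ker\m L(\m x)$ for every $\m x\in\R^n$.
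\item If $\m L(\m e)\succ0$, then the interior of $K$ is $\{\m x\,|\,\m L(\m x)\succ0\}$, and it is dense in $K$.
\item Suppose that $\m L(\m e)\succ0$ and $\m p\in K$, and let the columns of $\m N$ form a basis of $\ker\m L(\m p)$. Then $\m p+\varepsilon\m q$ is an interior point of $K$ for some $\varepsilon>0$ if and only if $\m N^\T\m L(\m q)\m N\succ0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\m v\in\ker\m L(\m e)$. For small $\varepsilon>0$, both matrices $\m L(\m e\pm\varepsilon\m x)$ are positive semidefinite, and their sum annihilates $\m v$. Hence each of them does, which proves Statement 1.

For Statement 2, apply Statement 1 at an arbitrary interior point. The kernel of $\m L$ there is contained in $\ker\m L(\m e)=\{\m 0\}$. The reverse inclusion follows from continuity, and density follows from $\m L(\m x+\varepsilon\m e)\succ0$ for $\m x\in K$.

In Statement 3, necessity follows by restricting $\m L(\m p+\varepsilon\m q)\succ0$ to $\ker\m L(\m p)$. For sufficiency, split off a complement of this kernel, on which $\m L(\m p+\varepsilon\m q)$ is positive definite for small $\varepsilon$. The Schur complement is $\varepsilon\m N^\T\m L(\m q)\m N+\Oh(\varepsilon^2)$, which is positive definite for small $\varepsilon>0$.
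\end{proof}

\end{document}
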